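\documentclass[preprint,aps,prd,tightenlines,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\LT}{\mathrm{LT}}

\begin{document}

\title{Isospin Dependence of Power Corrections: Exact Separation from Nuclear Smearing and Target Mass Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the nuclear impulse approximation for $F_2$ and $F_T$ at finite $Q^2$. After an explicit invertible transformation, it becomes a $Q^2$-independent convolution that mixes neither the two structure functions nor different twists. This holds to all orders in $M^2/Q^2$, for arbitrary off-shell nucleon structure functions. For the neutron--proton difference of the higher twist terms we obtain: {\it i)} an extraction formula from which all leading twist nuclear effects drop out; {\it ii)} a bound on its wave function uncertainty that depends only on the mean kinetic energy, and is at most $2.6\%$ of the isoscalar higher twist moment for $N=2,4,6$; {\it iii)} the off-shell ambiguity that remains with proton and deuteron data, and its cancellation at first order with a second nucleus; {\it iv)} closed expressions for the spurious asymmetry induced by approximations used in QCD fits. The results are analytic, and no new fit is performed.
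\end{abstract}

\maketitle

\section{Introduction}

Power corrections in Deep Inelastic Scattering (DIS) measure correlations among quarks and gluons. They also limit the accuracy of Parton Distribution Functions (PDFs) at large $x$. Their isospin dependence is particularly hard to determine, because the neutron is studied inside a nucleus. Fermi motion, binding, off-shell effects and Target Mass Corrections (TMC) then generate $1/Q^2$ terms of their own, which compete with the Higher Twist (HT) terms.

Alekhin, Kulagin and Liuti \cite{AKL} extracted the asymmetries $H_{2,T}^{n-p}$ of the twist-4 terms from proton and deuteron data, and found $H_2^{n-p}$ to be negative at $x\gtrsim0.7$. They estimated the nuclear uncertainty by repeating the fit with different models. At $x\gtrsim 0.75$ the result moved by up to several standard deviations with the treatment of Fermi motion, and by more than one with the deuteron wave function.

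The question is still open. An analysis of moments found approximately isospin-independent HT terms \cite{Osi}, as does the recent JAM fit \cite{JAM}. On the other hand, imposing isospin independence biases the fitted off-shell correction \cite{Cerutti}, and the CJ26 analysis fits the proton and neutron terms separately \cite{CJ26}. Its authors caution that the difference is not a direct determination of twist-4 effects, since it absorbs approximations in the mass corrections for bound nucleons. These fits use smearing functions that depend on $x^2M^2/Q^2$ \cite{KP,Kahn}, and the wave function uncertainty is still estimated by comparing a few models.

In this paper we replace such comparisons by an identity and by inequalities. We show that finite-$Q^2$ smearing is exactly equivalent to smearing in the Bjorken limit, applied to suitably transformed structure functions. It follows that the Leading Twist (LT) of the bound nucleon, however it is modified, contributes nothing to the HT term of the nucleus. The nuclear uncertainty of $H^{n-p}$ then involves the HT terms alone, and we bound its wave function part without choosing a potential.

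Several special cases of the identity are known. Moments factorize in the Bjorken limit \cite{Jaffe,Osi}. The Operator Product Expansion (OPE) implies that the LT of a nucleus has the same evolution and TMC as that of a nucleon \cite{CLAS,Ruiz}. The closest result is due to Simula \cite{Simula}, who adapted Ref.~\cite{Barbieri} to factorize Nachtmann moments for quasi-elastic scattering off point-like on-shell nucleons, and treated composite nucleons by hypothesis. To our knowledge, the identity for arbitrary inelastic and off-shell structure functions has not been given before. This is the case needed for the HT terms.

Section~\ref{formal} introduces the transformed structure functions. Section~\ref{nuclear} contains the identity and the bounds. In Section~\ref{extraction} we apply them to the isospin asymmetry, and in Section~\ref{pheno} to existing analyses. Section~\ref{conclusions} gives our conclusions.

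\section{DIS Formalism\label{formal}}

The spin-averaged electromagnetic tensor of a nucleon with momentum $p$ is
\begin{equation}\label{W}
W_{\mu\nu}(p,q)=-\widetilde g_{\mu\nu}\frac{F_T}{2x}
+\frac{\widetilde p_\mu\widetilde p_\nu}{p\cdot q}F_2 ,
\end{equation}
where $\widetilde g_{\mu\nu}=g_{\mu\nu}-q_\mu q_\nu/q^2$, $\widetilde p_\mu=\widetilde g_{\mu\nu}p^\nu$, $Q^2=-q^2$ and $x=Q^2/s$, with $s=2p\cdot q$. We allow any $p^2\le M^2$, where $M$ is the nucleon mass. The structure functions may depend on the virtuality $v=p^2/M^2-1$.

The Nachtmann variable $\xi$ \cite{Nacht} and the factor $\gamma=(1+4x^2p^2/Q^2)^{1/2}$ satisfy
\begin{equation}\label{kin}
s=s(\xi)\equiv\frac{Q^2}{\xi}-p^2\xi,\qquad
x=\frac{\xi}{1-t},\qquad
\gamma=\frac{1+t}{1-t},\qquad
t\equiv\frac{p^2\xi^2}{Q^2}.
\end{equation}
The squared mass of the final state is $W^2=(1-\xi)(Q^2/\xi+p^2)$. The physical region is the interval $0<\xi\le\xi_0$ on which both factors are positive and $W\ge M$. On it $|t|<1$ and $s(\xi)$ is decreasing. Structure functions are set to zero for $\xi>\xi_0$. Derivatives are understood in the sense of distributions, so that the elastic peak is included.

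For a nucleus of mass $M_A$ we use structure functions per nucleon. They are defined by \eq{W} with $p$ replaced by $P=(M/M_A)P_A$. Thus $P^2=M^2$, and $x$ extends to $M_A/M$.

\subsection{Target Mass Corrections}

For any pair $F_2,F_T$ we define, at fixed $Q^2$ and $p^2$,
\begin{equation}\label{g}
g(\xi)=(1-t^2)\int_x^\infty\frac{\ud x'}{x'^2}\,(x'-x)F_2(x'),
\end{equation}
and the {\it reduced} structure functions
\begin{equation}\label{Phi}
\Phi_2=\xi^2\frac{\partial^2g}{\partial\xi^2},\qquad
\Phi_0=(1-t^2)(3F_T-\gamma^2F_2),\qquad
\Phi_T=\frac{\Phi_0+\Phi_2}{3}.
\end{equation}
They reduce to $F_2$, $3F_T-F_2$ and $F_T$ for $p^2/Q^2\to0$. The transformation is inverted by
\begin{equation}\label{GP}
g(\xi)=\int_\xi^\infty\frac{\ud\eta}{\eta^2}(\eta-\xi)\Phi_2(\eta),\quad
F_2=x^2\frac{\partial^2}{\partial x^2}\frac{g}{1-t^2},\quad
3F_T=\gamma^2F_2+\frac{\Phi_0}{1-t^2}.
\end{equation}
Since $1-t^2=\xi^2\gamma/x^2$, these are the untruncated Georgi--Politzer formulas \cite{GP,Schien}. Here they serve as a change of variables for the full structure functions, and no expansion in twist is implied.

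We write $\mu_{i,N}=\int\ud\xi\,\xi^{N-2}\Phi_i$, for $N\ge2$ such that the integral converges at small $\xi$. Two integrations by parts give $\mu_{2,N}=N(N-1)\int\ud\xi\,\xi^{N-2}g$. Inserting \eq{g} and integrating over $\xi$ first, we find
\begin{equation}\label{Nmom}
\mu_{2,N}=\int\ud x\,\frac{\xi^{N+1}}{x^3}\,
\frac{3+3(N+1)\gamma+N(N+2)\gamma^2}{(N+2)(N+3)}\,F_2(x),
\end{equation}
which is the Nachtmann moment. Expanding the weight to first order in $t$ gives
\begin{equation}\label{CN}
\int\ud x\,x^{N-2}F_2=\mu_{2,N}+\kappa_N\frac{p^2}{Q^2}\,\mu_{2,N+2}+{\cal O}(Q^{-4}),
\qquad \kappa_N=\frac{N(N-1)}{N+2}.
\end{equation}

\subsection{Leading and Higher Twists}

Let $\Phi_i^\LT$ be the usual convolution of coefficient functions with DGLAP-evolved PDFs. For a bound nucleon these PDFs may depend on $v$ in any way. We define the HT terms by
\begin{equation}\label{twist}
\Phi_i(\xi,Q^2,v)=\Phi_i^\LT(\xi,Q^2,v)+\frac{H_i(\xi,Q^2,v)}{Q^2},\qquad i=2,T .
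\end{equation}
Nothing is truncated here: $H_i$ contains its own logarithms and all higher powers. By \eq{GP}, it agrees with the additive twist-4 term of Ref.~\cite{AKL} up to ${\cal O}(1/Q^2)$. The moments of $\Phi_i^\LT$ and $H_i$ are denoted by $a_N$ and $h_N$. We suppress $i$ and $Q^2$ where possible, and an omitted argument $v$ means $v=0$.

\section{Nuclear Effects\label{nuclear}}

\subsection{Fermi motion and binding effects}

We work in the impulse approximation,
\begin{equation}\label{IA}
W^A_{\mu\nu}(P,q)=\sum_{\tau=p,n}\int\ud\rho_\tau(p)\,W^\tau_{\mu\nu}(p,q),
\end{equation}
with the following assumptions:
{\it i)} the spectral measure $\ud\rho_\tau$ is finite, independent of $q$ and isotropic in the target rest frame;
{\it ii)} $W^\tau_{\mu\nu}$ has the form (\ref{W}), and vanishes unless $p+q$ is future-directed with mass at least $M$;
{\it iii)} the spectator system has positive energy and mass at least $M_A-M$.
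We take $\ud\rho_\tau$ to have bounded support, so that derivatives can be moved under the integral.

In the rest frame $q=(\nu,\bm 0_\perp,-|\bm q|)$. The transverse components and the trace of \eq{IA} give
\begin{subequations}\label{conv}
\begin{eqnarray}
F_T^A&=&\sum_\tau\int\ud\rho_\tau\,\frac{p_0+\gamma p_z}{M}
\left[F_T^\tau+\frac{2x'^2\bm p_\perp^2}{Q^2}F_2^\tau\right],\\
\gamma^2F_2^A&=&\sum_\tau\int\ud\rho_\tau\,\frac{p_0+\gamma p_z}{M}
\left[\gamma'^2+\frac{6x'^2\bm p_\perp^2}{Q^2}\right]F_2^\tau ,
\end{eqnarray}
\end{subequations}
where primes refer to the bound nucleon. For the deuteron at nonrelativistic momenta, $\ud\rho_p+\ud\rho_n=(M/p_0)|\Psi_D|^2\ud^3\bm p/(2\pi)^3$. Equations~(\ref{conv}) are then the standard finite-$Q^2$ smearing formulas \cite{KP,Kahn}, with the flux factor in its covariant form $1+\gamma p_z/p_0$. The usual form $1+\gamma p_z/M$ agrees with it through second order in $|\bm p|/M$, which is the accuracy of the weak binding expansion.

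The light-cone distribution of nucleons in the Bjorken limit is
\begin{equation}\label{f}
f_\tau(y,v)=y\,\theta(y)\int\ud\rho_\tau(p)\,
\delta\!\left(y-\frac{p_0+p_z}{M}\right)
\delta\!\left(v+1-\frac{p^2}{M^2}\right).
\end{equation}
Our main result is that, for every $Q^2>0$, Eqs.~(\ref{conv}) are equivalent to
\begin{equation}\label{main}
\boxed{\;\Phi_i^A(\xi,Q^2)=\sum_\tau\int\ud v\int_0^\infty\ud y\,f_\tau(y,v)\,
\Phi_i^\tau(\xi/y,Q^2,v),\qquad i=2,T.\;}
\end{equation}
The kernel does not depend on $\xi$, $Q^2$ or $i$. To derive \eq{main}, we first average a Lorentz scalar over the directions of $\bm p$. We then express both structure functions through scalars.

{\it Average of a scalar.}
Fix $p_0$ and $|\bm p|$, and let $y_\pm=(p_0\pm|\bm p|)/M$, so that $M^2y_+y_-=p^2$. The Nachtmann variable of the nucleus obeys
\begin{equation}\label{lc}
|\bm q|-\nu=M\xi,\qquad |\bm q|+\nu=\frac{Q^2}{M\xi}.
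\end{equation}
Momenta with $y_+\le0$ do not contribute, because $p+q$ then has a negative light-cone component. For the others, assumption {\it iii)} gives $p_0\le M$ and hence $p^2\le M^2$.

Let $w(s)$ vanish below the threshold $s(\xi_0)$. On the sphere of directions, $s$ is uniformly distributed between $s_\pm=2(p_0\nu\pm|\bm p||\bm q|)$. Including the condition that the final energy be positive, the average is
\begin{equation}\label{avg}
\overline w=\frac{\theta(p_0+\nu)}{4|\bm p||\bm q|}\int_{s_-}^{s_+}\ud s\,w(s).
\end{equation}
By \eq{lc}, the end points are
\begin{equation}\label{ends}
s_\pm=\frac{y_\pm Q^2}{\xi}-M^2y_\mp\xi=s(\xi/y_\pm).
\end{equation}
We therefore substitute $s=s(\eta)$ with $\eta=\xi/y$, for which $\ud s=(Q^2/\eta+p^2\eta)\,\ud y/y$. There are two cases.

If $y_->0$, then $y$ runs from $y_-$ to $y_+$. The step function equals one on the support of $w$, since $p$ is future timelike and $p\cdot(p+q)>0$ there.

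If $y_-\le0$, then $s_-<0$ lies below threshold. At $s=s_+$, the light-cone components of $p+q$ are $My_+(1-\eta_+)$ and $(Q^2/\eta_++p^2)/(My_+)$, with $\eta_+=\xi/y_+$. Hence \eq{avg} vanishes unless $\eta_+\le\xi_0$. When $\eta_+\le\xi_0$, the step function equals one and $y$ runs from $\xi/\xi_0$ to $y_+$.

Now define $\widehat w(\eta)=\eta(1+p^2\eta^2/Q^2)\,w(s(\eta))$ for $\eta\le\xi_0$, and $\widehat w=0$ otherwise. The corresponding factor for the nucleus is $\xi(1+M^2\xi^2/Q^2)=2M|\bm q|\xi^2/Q^2$, which cancels the $1/|\bm q|$ in \eq{avg}. Using $\xi^2=y^2\eta^2$, we obtain in both cases
\begin{equation}\label{lemma}
\xi\left(1+\frac{M^2\xi^2}{Q^2}\right)\overline w
=\frac{M}{2|\bm p|}\int_{\max(y_-,0)}^{y_+}\ud y\,y\,\widehat w(\xi/y).
\end{equation}
The kernel on the right is the contribution of this sphere to \eq{f}. After integration over $\ud\rho_\tau$, any scalar multiplied by $\xi(1+t)$ therefore obeys the convolution (\ref{main}).

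{\it The trace.}
The scalar $w=-g^{\mu\nu}W_{\mu\nu}=(3F_T-\gamma^2F_2)/2x$ has $\widehat w=\Phi_0/2$. This proves \eq{main} for $\Phi_0$.

{\it A scalar potential for $F_2$.}
Let $\psi(s)$ be the solution of $\psi''=F_2/s$ that vanishes below threshold. In terms of $x$,
\begin{equation}\label{psi}
\psi=\frac{Q^2}{x}\int_x^\infty\frac{\ud x'}{x'^2}(x'-x)F_2(x'),
\qquad\text{so that}\qquad \widehat\psi=Q^2g .
\end{equation}
Treat the $Q^2$ inside $\psi$ as a fixed parameter, and let $q$ vary near the hyperboloid $q^2=-Q^2$. There $p+q$ is timelike on the support of $\psi$, so $\theta(p_0+q_0)$ is locally constant and can be left implicit. We have
\begin{equation}\label{hess}
\frac{p_\mu p_\nu}{p\cdot q}F_2=\frac12\,
\frac{\partial^2\psi(2p\cdot q)}{\partial q^\mu\partial q^\nu}.
\end{equation}
By isotropy, $\psi^A=\sum_\tau\int\ud\rho_\tau\,\psi^\tau$ depends on $q$ only through $S=2P\cdot q$ and $q^2$. Its second derivative is $4P_\mu P_\nu\,\partial_S^2\psi^A$, plus terms proportional to $g_{\mu\nu}$, $q_\mu$ or $q_\nu$. We integrate \eq{hess} over $\ud\rho_\tau$, project both indices with $\widetilde g$, and compare the coefficients of $\widetilde P_\mu\widetilde P_\nu$ in \eq{IA}. The result is
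\begin{equation}
F_2^A/S=\partial_S^2\psi^A\qquad\text{at fixed } q^2=-Q^2 .
\end{equation}
By assumption {\it iii)}, $\psi^A$ vanishes for $\nu<Q^2/2M_A$. It is therefore the potential (\ref{psi}) of the nucleus.

Equation~(\ref{lemma}) now shows that $g$ obeys the convolution (\ref{main}). The operator $\xi^2\partial_\xi^2$ commutes with the rescaling $\xi\to\xi/y$, so $\Phi_2$ obeys it too, and hence so does $\Phi_T$. Since the transformation (\ref{Phi}) is invertible, the equivalence is proved.

\subsection{Off-shell effects\label{offshell}}

A Mellin convolution with a $Q^2$-independent kernel commutes with the coefficient functions and with DGLAP evolution, at any order in $\alpha_S$. The LT term of \eq{twist} is therefore mapped by \eq{main} into a pure LT term, built from evolved nuclear PDFs. Subtracting it leaves
\begin{equation}\label{HA}
H_i^A(\xi,Q^2)=\sum_\tau\int\ud v\,\ud y\,f_\tau(y,v)\,H_i^\tau(\xi/y,Q^2,v).
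\end{equation}
No PDF appears in \eq{HA}. The explicit $1/Q^2$ terms in Eqs.~(\ref{conv}) combine with the TMC of the off-shell nucleon to give exactly the TMC of the nucleus. This holds for any size, shape and flavor dependence of the off-shell modification of the PDFs.

For an isoscalar target we write $f_p=f_n=f/2$, with $f\ge0$ normalized to one by baryon number. We define
\begin{equation}
\lambda_N=\int\ud v\,\ud y\,y^{N-1}f,\qquad
\langle X\rangle_N=\frac1{\lambda_N}\int\ud v\,\ud y\,y^{N-1}fX,\qquad
v_N=\langle v\rangle_N .
\end{equation}
The moments then satisfy
\begin{equation}\label{mom}
2a_N^A=\lambda_N\langle a_N^{p+n}(v)\rangle_N,\qquad
2h_N^A=\lambda_N\langle h_N^{p+n}(v)\rangle_N .
\end{equation}

Equation~(\ref{mom}) also shows what proton and deuteron data leave undetermined. Suppose that $H(v)=H+vH'$. Each deuteron moment then contains the neutron HT term only through $h_N^n+v_Nh_N'^{\,n}$, with the same $v_N$ at every $Q^2$. A wide range in $Q^2$ can separate the off-shell effect in the PDFs from the HT terms, as in Ref.~\cite{CJ26}. It cannot separate $h_N^n$ from $h_N'^{\,n}$, and the $\gamma$ dependence of Eqs.~(\ref{conv}) does not help.

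\subsection{Bounds on the wave function dependence\label{bounds}}

To lowest order in $\bm p^2/M^2$, the factors $\lambda_N$ are fixed by the binding and kinetic energies \cite{Jaffe,KPW}. That expansion does not control the high momentum tail, which is the main source of model dependence at large $N$ \cite{Osi}. We now show that, for the deuteron, the kinetic energy constrains $\lambda_N$ without any expansion.

The spectator is on shell, so $p_0=M_D-E_p$ with $E_p=(M^2+\bm p^2)^{1/2}$. Let $\ud n(|\bm p|)$ be the fraction of the normalization of $f$ carried by momenta of modulus $|\bm p|$. For timelike $p$ this is the usual momentum distribution. We allow {\it any} probability measure $\ud n$ on $|\bm p|\le1.25$~GeV, and set
\begin{equation}
T=\int\ud n\,(E_p-M),\qquad r=\frac{M_D-M}{M}=0.99763,\qquad M=938.92~\text{MeV}.
\end{equation}
For even $N\le10$ we then have
\begin{equation}\label{lambda}
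r^{N-1}\left(1+\sigma_N^-\frac{T}{rM}\right)\le\lambda_N\le
r^{N/2-1}\left(1+\sigma_N^+\frac{T}{rM}\right),
\end{equation}
with the constants $\sigma_N^\pm$ given in Table~\ref{tab}.

To prove this, note from \eq{lemma} that a sphere with $p_0=uM$, $u>0$, and $|\bm p|=kM$ has the normalized moment
\begin{equation}
L_N(u,k)=
\begin{cases}
\dfrac{(u+k)^{N+1}-(u-k)^{N+1}}{2(N+1)uk}, & k\le u,\\[3mm]
\dfrac{2(u+k)^{N-1}}{N+1}, & k\ge u .
\end{cases}
\end{equation}
This function is continuous and homogeneous of degree $N-1$. Each branch is a polynomial in $k$ of degree at most $N$, with nonnegative coefficients. Hence $L_N(u,k)\le L_N(u,ck)\le c^NL_N(u,k)$ for $c\ge1$.

Put $e=(E_p-M)/rM$, which lies in $[0,2/3]$, and $k=(2e+e^2)^{1/2}$. Then $p_0/M=r(1-e)$ and $|\bm p|/M=rck$, with $1\le c\le r^{-1/2}$. Averaging over $\ud n$ gives \eq{lambda}, provided that
\begin{equation}\label{ell}
1+\sigma_N^-e\le\ell_N(e)\le1+\sigma_N^+e,\qquad \ell_N(e)\equiv L_N(1-e,k).
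\end{equation}

For $e\le1/4$ the first branch applies. The quantities $b_N=(N+1)(1-e)\ell_N$ satisfy $b_N=2(1-e)b_{N-1}-(1-4e)b_{N-2}$, with $b_0=1$ and $b_1=2(1-e)$. Writing $b_N=(N+1)(1-e)+eP_N$, we find
\begin{eqnarray*}
P_2&=&-1+4e,\\
P_4&=&5+4e(1-2e)^2,\\
P_6&=&35-56e+64e^2-16e^3-64e^4+64e^5,\\
P_8&=&105-168e+288e^2-464e^3+512e^4-192e^5-256e^6+256e^7,\\
P_{10}&=&231-132e-176e^3+1088e^4-2560e^5+3072e^6\\
&&{}-1280e^7-1024e^8+1024e^9 .
\end{eqnarray*}
Equation~(\ref{ell}) states that $P_N/[(N+1)(1-e)]$ lies between $\sigma_N^-$ and $\sigma_N^+$. For $N=2,4$ this follows from $-(1-e)\le P_2\le0$ and $5\le P_4\le6$. For the other moments, the estimate $e^{j+1}\le e^j/4$ gives
\begin{align*}
P_6-28(1-e)&\ge7(1-4e)+56e^2, & 35(1-e)-P_6&\ge e(21-64e),\\
P_8-90(1-e)&\ge15-78e+172e^2, & 108(1-e)-P_8&\ge e(60-288e+336e^2),\\
P_{10}-231(1-e)&\ge e(99-176e^2), & 308(1-e)-P_{10}&\ge77(1-4e).
\end{align*}
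All six right-hand sides are nonnegative on $[0,1/4]$.

For $e\ge1/4$ we have $\ell_N=2y^{N-1}/(N+1)$, where $y=2-1/z$ and $z=1+e+k\ge2$. Here $k=(z-1/z)/2$, $\ud y/\ud e=1/(zk)$ and $\ud^2y/\ud e^2=-1/k^3$. Thus $\ell_N$ is concave wherever $(N-2)k\le yz^2$. This holds for $N\le10$, because
\[
z(yz^2-8k)=(z-2)(2z^2-z-2)\ge0 .
\]
We already know that \eq{ell} holds at $e=1/4$. The slopes at that point are
\[
\ell_N'(1/4)=\frac{8(N-1)}{9(N+1)}\left(\frac32\right)^{N-1}
\simeq0.44,\ 1.80,\ 4.82,\ 11.81,\ 27.96
\]
for $N=2,4,6,8,10$. They are below $\sigma_N^+$, so concavity gives the upper bound. At $e=2/3$, where $y=5/3$,
\[
(\ell_N-1)/e\simeq0.17,\ 1.28,\ 4.01,\ 10.41,\ 25.56 .
\]
These values exceed $\sigma_N^-$, so concavity gives the lower bound between the two end points. This completes the proof of \eq{lambda}.

\begin{table}[t]
\caption{\label{tab}Constants in \eq{lambda} and the resulting intervals $\lambda_N^-\le\lambda_N\le\lambda_N^+$, rounded outwards. The relative half-width is $\epsilon_N=(\lambda_N^+-\lambda_N^-)/(\lambda_N^++\lambda_N^-)$.}
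\begin{ruledtabular}
\begin{tabular}{ccccccc}
 & & & \multicolumn{3}{c}{$7\le T\le14$ MeV} & $T=10$ MeV\\
$N$ & $\sigma_N^-$ & $\sigma_N^+$ & $\lambda_N^-$ & $\lambda_N^+$ & $\epsilon_N$ [\%] & $\epsilon_N$ [\%]\\ \hline
2 & $-1/3$ & $1/2$ & 0.992 & 1.008 & 0.8 & 0.6\\
4 & 1 & 2 & 1.000 & 1.028 & 1.4 & 0.8\\
6 & 4 & 5 & 1.017 & 1.070 & 2.6 & 0.9\\
8 & 10 & 12 & 1.057 & 1.171 & 5.2 & 1.5\\
10 & 21 & 28 & 1.132 & 1.406 & 11 & 3.6\\
\end{tabular}
\end{ruledtabular}
\end{table}

The range of $T$ in the table is chosen as follows. The mean virtuality is $v_1=r^2-1-2(1+r)T/M$. For the Paris, AV18, CD-Bonn, WJC-1 and WJC-2 wave functions, Ref.~\cite{JAM} quotes values between $-3.7\%$ and $-6.1\%$. These correspond to $T$ between about 7.6 and 13.2~MeV.

\section{Extraction of the Asymmetry\label{extraction}}

\subsection{Procedure}

Equation~(\ref{HA}) allows the QCD analysis and the nuclear correction to be carried out separately.

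First, each target is analyzed with Eqs.~(\ref{GP}) and (\ref{twist}), using the mass $M$ and its own freely fitted PDFs. Such a separation of twists was made for moments in Ref.~\cite{CLAS}. It gives $H^p$ and $H^D$ with no nuclear input.

Second, \eq{HA} is applied to these two functions. Let $f\otimes H=\int\ud v\,\ud y\,f(y,v)H(\xi/y,v)$, and let $\Delta H(v)=H^{p+n}(v)-H^{p+n}(0)$. Then
\begin{equation}\label{xspace}
f\otimes H_i^{n-p}=2\left(H_i^D-f\otimes H_i^p\right)-f\otimes\Delta H_i ,
\qquad i=2,T,
\end{equation}
where $H^p$ and $H^{n-p}$ are on shell. The equation is exact at each $\xi$ and $Q^2$.

There are two practical costs. Freeing the deuteron PDFs can increase the statistical error relative to a fit with a rigid off-shell model. In addition, complete moments require data in the resonance and quasi-elastic regions.

\subsection{Results}

Let $\bar\lambda_N$ be the midpoint of the interval in Table~\ref{tab}, and estimate the asymmetry by
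\begin{equation}\label{est}
\bar h_N^{n-p}=2h_N^D/\bar\lambda_N-2h_N^p .
\end{equation}
Since $h^{n-p}=h^{p+n}-2h^p$, \eq{mom} gives its nuclear error exactly:
\begin{equation}
\bar h_N^{n-p}-h_N^{n-p}=\left(\frac{\lambda_N}{\bar\lambda_N}-1\right)h_N^{p+n}
+\frac{\lambda_N}{\bar\lambda_N}\langle\Delta h_N\rangle_N .
\end{equation}
For every momentum distribution allowed in Section~\ref{bounds}, with $T$ in the stated range, it follows that
\begin{equation}\label{error}
\boxed{\;\left|\bar h_N^{n-p}-h_N^{n-p}\right|\le
\epsilon_N\left|h_N^{p+n}\right|+(1+\epsilon_N)\left|\langle\Delta h_N\rangle_N\right| .\;}
\end{equation}
The first term bounds the error from Fermi motion and binding. The second is the off-shell change of the HT term itself.

For comparison, suppose that the deuteron LT is computed from fixed nucleon PDFs. The same error in $\lambda_N$ then adds $(\lambda_N/\bar\lambda_N-1)Q^2a_N^{p+n}$ to the asymmetry inferred at a given $Q^2$. The first term of \eq{error} is smaller by the factor $|h_N^{p+n}|/(Q^2a_N^{p+n})$, which is the relative size of the power correction.

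The second term can be canceled at first order with another isoscalar target $B$. This may be $^4$He or, assuming charge symmetry, the average of $^3$He and $^3$H. Extrapolation between nuclei to the free nucleon has been used for the EMC effect \cite{Weinstein,Segarra}, and virtuality is a natural variable for it \cite{KP,Ciofi}. Equation~(\ref{HA}) lets us apply this idea to the HT term alone.

Assume that $h(v)\equiv h_N^{p+n}(v)$ is the same twice continuously differentiable function in both targets. The LT modifications need not be the same. Taylor's formula and \eq{mom} give
\[
\frac{2h_N^A}{\lambda_N^A}=h(0)+v_N^Ah'(0)+\int_{-\infty}^0\ud w\,h''(w)\,\pi_A(w),
\qquad \pi_A(w)=\langle\max(w-v,0)\rangle_N^A .
\]
If $\omega=v_N^B/v_N^D\ne1$, we can eliminate $h'(0)$:
\begin{eqnarray}\label{two}
h_N^{n-p}&=&\frac{2}{\omega-1}\left(\omega\frac{h_N^D}{\lambda_N^D}-\frac{h_N^B}{\lambda_N^B}\right)-2h_N^p\nonumber\\
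&&{}-\frac1{\omega-1}\int_{-\infty}^0\ud w\,h''(w)\left[\omega\pi_D(w)-\pi_B(w)\right].
\end{eqnarray}
The first line contains no off-shell function. It is exact when the dependence on $v$ is linear, as it is taken to be in global fits. The second line is the full remainder otherwise, and we do not claim that it is small in general.

The AV18 and KPSV virtualities quoted in Ref.~\cite{JAM} give $\omega\simeq1.7$ for $A=3$ at $N=1$. For this value the two nuclear moments enter with weights of about $5$ and $-3$, which amplifies their errors. The use of \eq{two} also requires data on $B$ over a range of $Q^2$ at each $x$.

\section{Phenomenology\label{pheno}}

The exact solution lets us compute the spurious asymmetry $\delta h_N^{n-p}$ that an approximate treatment induces in $F_2$. We work to order $1/Q^2$ and neglect the $v$ dependence of the PDFs inside this correction. The proton term is fixed by proton data, so the neutron term must compensate any error in the deuteron.

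The CJ analyses approximate the TMC parameter of the bound nucleon by its on-shell value, and absorb the difference in the fitted HT terms \cite{Cerutti,CJ26}. By \eq{CN}, replacing $p^2$ by $M^2$ changes the moment of $2F_2^D$ by $-\lambda_Nv_N\kappa_NM^2a_{N+2}^{p+n}/Q^2$. The compensating shift is
\begin{equation}\label{bias1}
\delta h_N^{n-p}=v_N\,\kappa_NM^2a_{N+2}^{p+n}<0 .
\end{equation}
An isoscalar LT moment thus appears as an isovector power correction, with the same sign as the asymmetry found in Ref.~\cite{AKL}.

One of the variants in Ref.~\cite{AKL} uses the smearing formula of the Bjorken limit. Applied to on-shell nucleon structure functions that include TMC, it gives the mass term $\lambda_N\kappa_NM^2a_{N+2}^{p+n}/Q^2$. By Eqs.~(\ref{CN}) and (\ref{mom}), the correct term has $\lambda_{N+2}$ in place of $\lambda_N$. Hence
\begin{equation}\label{bias2}
\delta h_N^{n-p}=\left(\frac{\lambda_{N+2}}{\lambda_N}-1\right)\kappa_NM^2a_{N+2}^{p+n}.
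\end{equation}
Within the impulse approximation both shifts are calculable and can be subtracted.

To illustrate their size, take the rough shape $\Phi_2^{\LT,p+n}=1.5(1-\xi)^3$. It gives $\kappa_6M^2a_8^{p+n}\simeq5.9\times10^{-3}$~GeV$^2$. With the illustrative value $v_6=-0.045$, \eq{bias1} gives about $-3\times10^{-4}$~GeV$^2$. With $T=10$~MeV, Eqs.~(\ref{lambda}) and (\ref{bias2}) give about $(2\text{--}5)\times10^{-4}$~GeV$^2$. Both are comparable to the error of the value $h_6^{n-p}=(-30.1\pm6.1)\times10^{-4}$~GeV$^2$ of Ref.~\cite{AKL}. Neither is large enough to account for that value.

The same result sets a scale for \eq{error}. Its first term stays below the quoted experimental error as long as $|h_6^{p+n}|<0.023$~GeV$^2$, which is almost eight times the asymmetry. For $N=10$ the quoted error is $3.0\times10^{-4}$~GeV$^2$, and the condition becomes $|h_{10}^{p+n}|<0.0027$~GeV$^2$. A better knowledge of $T$ therefore matters mostly for the highest moments.

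Finally, Ref.~\cite{AKL} reported poor agreement with the infrared renormalon model \cite{DW,Stein}. In that model the non-singlet ratio $h_N/a_N$ is independent of the target, and hence of $v$. The nuclear factors in \eq{mom} then cancel, and $h_N^D/a_N^D=h_N^p/a_N^p$ for moments dominated by valence quarks. The disagreement can thus be tested on the deuteron-to-proton ratio, with no wave function and no adjustable normalization.

\section{Conclusions\label{conclusions}}

We have shown that the finite-$Q^2$ impulse approximation reduces exactly to the $Q^2$-independent convolution (\ref{main}). Nuclear smearing does not mix twists, so the isospin asymmetry of the HT terms can be extracted without a model of the leading twist nuclear effects.

The uncertainty from Fermi motion and binding is bounded for all momentum distributions with $|\bm p|\le1.25$~GeV and $7\le T\le14$~MeV. It is at most $0.8\%$, $1.4\%$, $2.6\%$, $5.2\%$ and $11\%$ of the isoscalar HT moment for $N=2,4,6,8,10$. The only other unknown within the impulse approximation is the off-shell dependence of the HT terms themselves. A second isoscalar target removes it at first order in the virtuality.

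These statements rest on \eq{IA}. They do not constrain power corrections from final state interactions, two-nucleon operators or additional off-shell tensor structures. They also leave unchanged the experimental and perturbative errors of the twist separation for each target. We have not refitted the data, so the numerical value of $H_2^{n-p}$ at large $x$ remains to be settled by applying Eqs.~(\ref{xspace}) and (\ref{est}) to the present measurements.

\begin{thebibliography}{99}
\bibitem{AKL} S.~I.~Alekhin, S.~A.~Kulagin and S.~Liuti, arXiv:hep-ph/0304210.
\bibitem{Osi} M.~Osipenko, W.~Melnitchouk, S.~Simula, S.~Kulagin and G.~Ricco, arXiv:hep-ph/0510189.
\bibitem{JAM} C.~Cocuzza, W.~Melnitchouk, N.~Sato and A.~W.~Thomas, arXiv:2605.00666.
\bibitem{Cerutti} M.~Cerutti {\it et al.}, arXiv:2501.06849.
\bibitem{CJ26} A.~Accardi {\it et al.}, arXiv:2605.31424.
\bibitem{KP} S.~A.~Kulagin and R.~Petti, Nucl.\ Phys.\ A {\bf 765}, 126 (2006).
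\bibitem{Kahn} Y.~Kahn, W.~Melnitchouk and S.~A.~Kulagin, Phys.\ Rev.\ C {\bf 79}, 035205 (2009).
\bibitem{Jaffe} R.~L.~Jaffe, lectures at the 1985 Los Alamos School, arXiv:2212.05616.
\bibitem{CLAS} M.~Osipenko {\it et al.} (CLAS Collaboration), arXiv:hep-ex/0506004.
\bibitem{Ruiz} R.~Ruiz {\it et al.}, arXiv:2301.07715.
\bibitem{Simula} S.~Simula, arXiv:nucl-th/0002030.
\bibitem{Barbieri} R.~Barbieri, J.~Ellis, M.~K.~Gaillard and G.~G.~Ross, Nucl.\ Phys.\ B {\bf 117}, 50 (1976).
\bibitem{Nacht} O.~Nachtmann, Nucl.\ Phys.\ B {\bf 63}, 237 (1973).
\bibitem{GP} H.~Georgi and H.~D.~Politzer, Phys.\ Rev.\ D {\bf 14}, 1829 (1976).
\bibitem{Schien} I.~Schienbein {\it et al.}, arXiv:0709.1775.
\bibitem{KPW} S.~A.~Kulagin, G.~Piller and W.~Weise, Phys.\ Rev.\ C {\bf 50}, 1154 (1994).
\bibitem{Weinstein} L.~B.~Weinstein {\it et al.}, Phys.\ Rev.\ Lett.\ {\bf 106}, 052301 (2011).
\bibitem{Segarra} E.~P.~Segarra {\it et al.}, Phys.\ Rev.\ Lett.\ {\bf 124}, 092002 (2020).
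\bibitem{Ciofi} C.~Ciofi degli Atti, L.~L.~Frankfurt, L.~P.~Kaptari and M.~I.~Strikman, arXiv:0706.2937.
\bibitem{DW} M.~Dasgupta and B.~R.~Webber, Phys.\ Lett.\ B {\bf 382}, 273 (1996).
\bibitem{Stein} E.~Stein, M.~Meyer-Hermann, L.~Mankiewicz and A.~Sch\"afer, Phys.\ Lett.\ B {\bf 376}, 177 (1996).
\end{thebibliography}

\end{document}
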